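\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\FPT}{{\sf FPT}}
\newcommand{\W}{{\sf W}}
\newcommand{\CR}{\textsc{$k$-Colouring Reconfiguration}}
\newcommand{\ab}{\ensuremath{(\alpha\!\rightarrow\!\beta)}}
\spnewtheorem*{Proof}{Proof}{\itshape}{\rmfamily}
\renewenvironment{proof}{\begin{Proof}}{\qed\end{Proof}}
\begin{document}
\title{Shortest Paths between Graph Colourings\\ in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In the $k$-colouring reconfiguration problem, one proper $k$-colouring of a graph must be turned into another by at most $\ell$ changes of the colour of a single vertex, with every intermediate colouring proper. Johnson, Kratsch, Kratsch, Patel and Paulusma proved that for fixed $k$ the problem is fixed-parameter tractable in $\ell$, and asked for a single-exponential algorithm. The best bound known, due to Bonsma and Mouawad, is $2^{k(\ell+1)}\ell^{\ell}n^{O(1)}$.
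We answer the question with an algorithm that, for a graph with $n$ vertices and $m$ edges, takes time $O(n+m)+(2k^{2/3})^{\ell}(k+\ell)^{O(1)}$, and we then lower the base to $O(k^{3/5+\varepsilon})$. Unless $\FPT=\W[1]$, no fixed $k\geq4$ admits a subexponential algorithm, and the base cannot be $k^{o(1)}$. Finally, when an arbitrary factor $f(\ell)$ is allowed, we determine the best exponent of $k$: it is exactly half of the corresponding exponent for detecting cliques.
\end{abstract}

\section{Introduction}\label{s-intro}

A \emph{$k$-colouring} of a graph $G=(V,E)$ gives each vertex a colour from $[k]=\{1,\ldots,k\}$, and it is \emph{proper} if the two ends of every edge receive different colours. The proper $k$-colourings of $G$ are the vertices of the \emph{reconfiguration graph} $R_k(G)$, in which two colourings are adjacent when exactly one vertex of $G$ distinguishes them. This paper is about computing distances in $R_k(G)$.

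\medskip
\noindent\CR

\smallskip
\noindent
\begin{tabular}{p{1.7cm}p{10cm}}
\textit{Instance}\,:& A graph $G$ with $n$ vertices and $m$ edges, proper $k$-colourings $\alpha$ and $\beta$ of $G$, and an integer $\ell\geq1$.\\
\textit{Question}\,:& Are $\alpha$ and $\beta$ at distance at most $\ell$ in $R_k(G)$?
\end{tabular}

\subsection{General Motivation}

Reconfiguration models the replacement of one feasible solution by another in a system that has to keep working throughout; see the survey of van den Heuvel~\cite{He13}. For colourings, reachability is decidable in polynomial time when $k=3$~\cite{CHJ11}, but it is PSPACE-complete for each $k\geq4$, and distances can then be exponential~\cite{BC09}. Only short sequences of changes can be carried out in practice, which makes $\ell$ the natural parameter.

Johnson, Kratsch, Kratsch, Patel and Paulusma~\cite{JKKPP} solved \CR\ in linear time for $k=3$. For $k\geq4$ they gave an algorithm with running time $O((k\ell)^{\ell^2+\ell}\,\ell n^2)$ \cite[Theorem~2]{JKKPP} and gave evidence that there is no polynomial kernel. They concluded by asking whether the dependence on $\ell$ can be made single-exponential for fixed~$k$. Independently, Bonsma and Mouawad~\cite{BM14} obtained the bound $2^{k(\ell+1)}\ell^{\ell}n^{O(1)}$, which to our knowledge has not been improved.

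\subsection{Our Results}

We assume throughout that $k\geq4$. Unless we say that $k$ is fixed, it is part of the input and hidden constants do not depend on it. Our first theorem, proved in Section~\ref{s-single}, answers the question of Johnson et al. Compared with~\cite{BM14}, it removes the factor $\ell^\ell$, replaces the base $2^k$ by a sublinear function of $k$, and makes the dependence on the graph additive and linear.

\begin{theorem}\label{t-main}
\CR\ can be solved in time
\[
O(n+m)+(2k^{2/3})^{\ell}\,(k+\ell)^{O(1)}.
\]
For $k=4$ it can be solved in time $O(n+m)+3.5^{\ell}\,\ell^{O(1)}$.
\end{theorem}

In Section~\ref{s-large} we improve the base when $k$ is large.

\begin{theorem}\label{t-large}
For every $\varepsilon>0$ there is a constant $C$ such that \CR\ can be solved in time $(Ck^{3/5+\varepsilon})^{\ell}(n+k)^{O(1)}$, where the degree of the polynomial depends only on $\varepsilon$.
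\end{theorem}

Our lower bounds come from \textsc{Clique}, the problem of deciding whether a graph on $N$ vertices has a clique of size $t$. This problem is \W[1]-complete for the parameter $t$~\cite{DF95}. The \emph{clique exponent} $\gamma$ is the infimum of the numbers $c>0$ such that \textsc{Clique} can be solved in time $f(t)N^{ct+O(1)}$ for some computable function~$f$. Ne\v{s}et\v{r}il and Poljak~\cite{NP85} showed that $\gamma\leq\omega/3$, where $\omega$ is the exponent of matrix multiplication. The next theorem is proved in Section~\ref{s-lower}.

\begin{theorem}\label{t-lower}
Let $g$ be a computable, non-decreasing and unbounded function with positive integer values.
\begin{enumerate}
\item[(i)] Unless $\FPT=\W[1]$, there is no fixed $k\geq4$ for which \CR\ can be solved in time $2^{\ell/g(\ell)}n^{O(1)}$.
\item[(ii)] Unless $\FPT=\W[1]$, it cannot be solved in time $k^{\ell/g(k)}(n+k)^{O(1)}$.
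\item[(iii)] If, for some fixed $k\geq4$ and $b\geq1$, it can be solved in time $b^{\ell}n^{O(1)}$, then $b\geq(k-2)^{\gamma/2}$.
\end{enumerate}
\end{theorem}

So, if $\FPT\neq\W[1]$, the dependence $k^{O(\ell)}$ is optimal up to the constant in the exponent. In Section~\ref{s-exact} we find that constant for algorithms that may spend an arbitrary extra factor depending on~$\ell$.

\begin{theorem}\label{t-exact}
The infimum of the numbers $c>0$ such that \CR\ can be solved in time $f(\ell)\,k^{c\ell}(n+k)^{O(1)}$, for some computable function $f$, equals $\gamma/2$.
\end{theorem}

As $\omega<2.372$~\cite{ADVXXZ}, one may take $c=0.396$. The recently announced bound $\omega\leq9/4$~\cite{OA26} would allow any $c>3/8$.

\subsection{Related Work}

The algorithm of Bonsma and Mouawad~\cite{BM14} first guesses the set of colours used by each vertex, working outwards from the vertices on which $\alpha$ and $\beta$ differ, and then branches on the order of the changes. Their first stage is our starting point. Our Lemma~\ref{l-closed} is the observation behind it, and the same argument appears in~\cite{JKKPP}. What is new in Theorem~\ref{t-main} is that we enumerate individual colourings instead of sequences, and guess a colour only if it is in current use or reveals a new vertex.

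Bonsma and Mouawad also proved \W[1]-hardness for the parameter $\ell$ alone, by a reduction in which the number of colours grows with the graph. With Nishimura and Raman, they extended fixed-parameter tractability to constraint satisfaction~\cite{BMNR14}. Other parameters are studied by Hatanaka, Ito and Zhou~\cite{HIZ}, and Wrochna~\cite{Wr} extends the case $k=3$ to certain graph homomorphisms.

Our reduction uses selection trees and a pair of vertices that must exchange colours, as does the kernel lower bound in~\cite{JKKPP}. Its lists and connecting paths follow Bonsma and Cereceda~\cite{BC09}. Part~(i) of Theorem~\ref{t-lower} is deduced by an argument of Cai and Juedes~\cite{CJ03}. The algorithm for Theorem~\ref{t-exact} uses the split-and-list method of~\cite{NP85,Wi05}.

Recent preprints claim to refute the Exponential Time Hypothesis; see the accounts in~\cite{Ga26,KPSXZ}. Our proofs use neither that hypothesis nor its negation. For other running-time lower bounds under $\FPT\neq\W[1]$, see Molter~\cite{Mo26}.

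\subsection{Definitions and Terminology}

Let $A=\{v\in V:\alpha(v)\neq\beta(v)\}$. We assume that $1\leq|A|\leq\ell$, as otherwise the answer is immediate. For a vertex $v$ and a colour $a$, let $N_a(v)$ be the set of neighbours $w$ of $v$ with $\alpha(w)=a$. Since $\alpha$ and $\beta$ are proper,
\begin{equation}\label{e-ends}
N_{\alpha(v)}(v)=\emptyset\qquad\mbox{and}\qquad N_{\beta(v)}(v)\subseteq A.
\end{equation}

An \emph{\ab-recolouring} is a walk $R=c_0,\ldots,c_d$ in $R_k(G)$ from $\alpha$ to $\beta$, and $d$ is its \emph{length}. Each step is a \emph{move} of the vertex whose colour changes. Given $R$, we write $\mu(v)$ for the number of moves of $v$, $U(v)$ for the set of colours that $v$ has during $R$, and $S$ for the set of vertices that move. Each colour of $U(v)\setminus\{\alpha(v),\beta(v)\}$ is introduced by a move of $v$ other than its last. Hence
\begin{equation}\label{e-moves}
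\mu(v)\geq1+|U(v)\setminus\{\alpha(v),\beta(v)\}|\ \mbox{ for }v\in S,\qquad
\mu(v)\geq2\ \mbox{ for }v\in S\setminus A.
\end{equation}
The moves of $v$ divide $R$ into $\mu(v)+1$ periods in which the colour of $v$ is constant. These are the \emph{stays} of $v$. A stay is \emph{inner} if it is neither the first nor the last.

\section{A Single-Exponential Algorithm}\label{s-single}

In this section we prove Theorem~\ref{t-main}. We define a search tree whose leaves produce colourings. Lemma~\ref{l-complete} shows that, in a yes-instance, every colouring on a shortest path is produced, and Lemma~\ref{l-size} bounds the size of the tree. A breadth-first search among the colourings produced then solves the problem.

\subsection{The Vertices That Move}

Given an \ab-recolouring $R$, call a set $X\subseteq V$ \emph{closed} if $A\subseteq X$ and $N_a(v)\subseteq X$ for all $v\in X$ and $a\in U(v)$.

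\begin{lemma}\label{l-closed}
If $R$ is a shortest \ab-recolouring, then $S$ is closed and no proper subset of $S$ is closed.
\end{lemma}
\begin{proof}
Clearly $A\subseteq S$. While $v$ has colour $a$, no vertex of $N_a(v)$ has its initial colour, so $N_a(v)\subseteq S$. Thus $S$ is closed.

Let $X\subseteq S$ be closed, and omit from $R$ all moves of vertices outside $X$. Each resulting colouring agrees with some $c_i$ on $X$ and with $\alpha$ elsewhere. A monochromatic edge would therefore join some $v\in X$ to some $w\notin X$, and then $w\in N_{c_i(v)}(v)\subseteq X$, a contradiction. The last colouring is $\beta$ because $A\subseteq X$. As $R$ is shortest, no move was omitted, so $X=S$.
\end{proof}

\subsection{The Search Tree}

A node of the tree holds a list $Q$ of distinct vertices. The vertices in an initial segment of $Q$ are \emph{processed}, and each of them has a \emph{label}. At the root, $Q$ lists $A$ and no vertex is processed.

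To form a child, take the first unprocessed vertex $v$ and choose a label $(a,B)$, where
\[
a\in[k],\qquad B\subseteq[k]\setminus\{a,\alpha(v),\beta(v)\},\qquad N_b(v)\not\subseteq Q\ \mbox{ for every }b\in B.
\]
Mark $v$ as processed, and append to $Q$, in a fixed order, the vertices of $\bigcup_{b\in B\cup\{a\}}N_b(v)$ that it does not yet contain. The \emph{cost} of the label is
\[
\begin{cases}
2+|B|&\text{if }a\notin\{\alpha(v),\beta(v)\},\\
2&\text{if }v\notin A,\ a=\alpha(v)\text{ and }B=\emptyset,\\
1+|B|&\text{otherwise.}
\end{cases}
\]
The \emph{load} of a node is the total cost of its labels plus its number of unprocessed vertices. We keep only children of load at most $\ell$. Costs are positive, so $|Q|\leq\ell$ at every node and the tree has depth at most $\ell$.

A node at which all of $Q$ is processed \emph{outputs} a colouring, not necessarily proper. It gives each $v\in Q$ the colour $a$ of its label $(a,B)$, and agrees with $\alpha$ outside~$Q$.

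\begin{lemma}\label{l-complete}
Let $R$ be a shortest \ab-recolouring, of length at most $\ell$. Then every colouring $c$ of $R$ is the output of some node.
\end{lemma}
\begin{proof}
Descend from the root as follows. When $v$ is processed, take $a=c(v)$, and let $B$ consist of all $b\in U(v)\setminus\{a,\alpha(v),\beta(v)\}$ with $N_b(v)\not\subseteq Q$. Since $S$ is closed, $Q\subseteq S$ holds throughout. By~(\ref{e-moves}), the label of $v$ costs at most $\mu(v)$, and each unprocessed vertex $w$ has $\mu(w)\geq1$. So the load never exceeds $\sum_{v\in S}\mu(v)\leq\ell$, and the descent continues until all of $Q$ is processed.

By the choice of $B$ and~(\ref{e-ends}), once $v$ is processed we have $N_b(v)\subseteq Q$ for every $b\in U(v)$. The final list $Q$ is therefore closed, and $Q=S$ by Lemma~\ref{l-closed}. The output is $c$.
\end{proof}

To count the nodes, we let every new vertex pay for part of the choice that revealed it. This is the role of $y$ in the next lemma.

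\begin{lemma}\label{l-size}
Let $0<x\leq y\leq1$ and $z=1+xy$, and suppose that
\begin{align}
2xz^{k-2}+(k-2)x^2z^{k-3}&\leq1,\label{e-in}\\
x^2+x(z^{k-1}-1)+(k-1)x^2z^{k-2}&\leq y.\label{e-out}
\end{align}
Then the search tree has at most $(\ell+1)x^{-\ell}$ nodes.
\end{lemma}
\begin{proof}
Give a label $(a,B)$ of $v$ with cost $\kappa$ the \emph{weight} $x^{\kappa}y^{|B|}$ if $v\in A$, and $x^{\kappa}y^{|B|-1}$ if $v\notin A$. The weight of a node is the product of the weights of its labels.

For $v\in A$, the labels with $a\in\{\alpha(v),\beta(v)\}$ have total weight at most $2xz^{k-2}$, and the others at most $(k-2)x^2z^{k-3}$. For $v\notin A$, the three terms on the left of~(\ref{e-out}), divided by $y$, bound the total weights of the label $(\alpha(v),\emptyset)$, of the other labels with $a=\alpha(v)$, and of the labels with $a\neq\alpha(v)$. In both cases the labels of $v$ have total weight at most~1. By induction, the nodes of any one depth have total weight at most~1.

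Consider a node with total cost $\kappa$, with $u$ unprocessed vertices, and with $\rho$ processed vertices outside $A$. Let $\tau$ be the sum of $|B|$ over its labels. For a given $v$ the sets $N_b(v)$ are pairwise disjoint, so each of the $\tau$ colours added a vertex of its own to $Q$. Thus $\tau\leq|Q\setminus A|\leq\rho+u$, and the weight of the node is
\[
x^{\kappa}y^{\tau-\rho}\geq x^{\kappa}y^{u}\geq x^{\kappa+u}\geq x^{\ell}.
\]
Hence there are at most $x^{-\ell}$ nodes of each depth.
\end{proof}

\noindent{\it Proof of Theorem~\ref{t-main}.}
Take $y=k^{-1/3}$ and $x=y^2/2$. Then $z=1+1/(2k)$, so $z^k<1.65$. As $k\geq4$, the left side of~(\ref{e-in}) is at most
\[
1.65\,(2x+kx^2)=1.65\,(k^{-2/3}+k^{-1/3}/4)\leq1.65\,(0.40+0.16)<1.
\]
As $x\leq y/2$ and $kx^2=y/4$, the left side of~(\ref{e-out}) is at most $0.65x+1.65kx^2<y$. So Lemma~\ref{l-size} applies with $1/x=2k^{2/3}$. For $k=4$ it also applies with $x=2/7$ and $y=3/5$, since the left sides of~(\ref{e-in}) and~(\ref{e-out}) are then less than $0.976$ and $0.592$.

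We now describe the algorithm. By bucket sort, compute sorted adjacency lists and all non-empty sets $N_a(v)$, with their sizes, in time $O(n+m+k)$. A set $N_b(v)$ of size greater than $\ell$ cannot be used by any label, so we can test in time $(k+\ell)^{O(1)}$ whether a given label yields a child. For each $a$, the sets $B$ for which $(a,B)$ yields a child are closed under taking subsets. They can therefore be listed by adding colours in increasing order, and the whole tree is generated in time $(k+\ell)^{O(1)}$ per node.

Store an output $c$ by listing the set $W$ of at most $\ell$ vertices on which it differs from $\alpha$, with their colours. It is proper if and only if $N_{c(v)}(v)\subseteq W$ for all $v\in W$ and no edge inside $W$ is monochromatic. Each adjacency test takes time $O(\log n)$. Keep the set $\mathcal C$ of proper outputs in a balanced search tree.

If two colourings differ only on $v$, then $v$ belongs to the set $W$ of at least one of them. So $k\ell$ look-ups per colouring find all edges of the subgraph of $R_k(G)$ induced by $\mathcal C$. By breadth-first search, answer {\tt yes} if this subgraph has a path of length at most $\ell$ from $\alpha$ to $\beta$, and {\tt no} otherwise. The answer is correct by Lemma~\ref{l-complete}.

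The running time is $O(n+m+F\log n)$, where $F=x^{-\ell}(k+\ell)^{O(1)}$. By comparing $n$ with $F^2$ we see that $F\log n=O(n+F\log F)$, which gives the stated bounds.\qed

\section{A Smaller Base for Large $k$}\label{s-large}

To prove Theorem~\ref{t-large}, we separate the task of finding $S$ from the task of choosing the remaining colours and ordering the moves. The second task will become a constraint satisfaction problem in which every variable occurs at most three times.

\subsection{Plans}

A \emph{plan} consists of a set $S\supseteq A$, positive integers $\mu(v)$ for $v\in S$ with sum at most $\ell$, and colours for some of the stays. Here moves and stays are formal objects: $v$ has moves $1,\ldots,\mu(v)$ and stays $0,\ldots,\mu(v)$, and its stay $i$ begins with its move $i$ and ends with its move $i+1$. The first stay begins at $-\infty$ and has colour $\alpha(v)$. The last ends at $+\infty$ and has colour $\beta(v)$. Stays that have not been given a colour are \emph{open}.

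A \emph{realization} of a plan colours the open stays and orders all the moves linearly, respecting the order of the moves of each vertex, so that
\begin{itemize}
\item[(R1)] if a stay of $v$ has colour $a$, then $N_a(v)\subseteq S$;
\item[(R2)] if two stays of adjacent vertices have the same colour, then one of them ends before the other begins.
\end{itemize}
These conditions say exactly that all colourings met while making the moves are proper. So a realization yields an \ab-recolouring of length at most $\ell$, once any moves that leave the colour unchanged are skipped.

A \emph{code} is a word of length at most $\ell$ in the letters $\mathsf E,\mathsf C,\mathsf O$ that ends in $\mathsf E$, together with one colour for each $\mathsf C$. We write $s$, $p$ and $q$ for the numbers of letters $\mathsf E$, $\mathsf C$ and $\mathsf O$, so that $s+p+q\leq\ell$.

To decode it, cut the word after each $\mathsf E$ and start with a list $Q$ of the vertices of $A$. The $j$th piece describes the stays $1,\ldots,\mu(v)$ of the $j$th vertex $v$ of $Q$. The letter $\mathsf E$ stands for the last stay and $\mathsf O$ for an open stay. A letter $\mathsf C$ with colour $a$ stands for a stay of colour $a$, and on reading it we append $N_a(v)\setminus Q$ to $Q$ in a fixed order. If the pieces and the vertices of $Q$ run out together, the code defines a plan with $S=Q$. This plan has $s$ vertices and $q$ open stays.

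\begin{lemma}\label{l-code}
Every yes-instance has a code with $p\leq s$ that defines a plan with a realization.
\end{lemma}
\begin{proof}
Encode a shortest \ab-recolouring $R$, building $Q$ as in the decoding. Use $\mathsf C$ for an inner stay of $v$ with colour $a$ exactly when $N_a(v)\not\subseteq Q$ at that moment. By Lemma~\ref{l-closed}, $Q$ only ever contains vertices that move in $R$. By~(\ref{e-ends}) the final list is closed, so it contains all of them, and $R$ gives a realization. Each $\mathsf C$ adds a vertex to $Q$, so $p\leq s$.
\end{proof}

\subsection{Realizing a Plan}

We use the following form of the Efron--Stein inequality~\cite[Chapter~3]{BLM}. If a function of $r$ independent random variables changes by at most $\delta$ when one argument changes, then its variance is at most $r\delta^2/2$.

\begin{lemma}\label{l-realize}
For every $\varepsilon>0$ there is a constant $C_0$ such that we can decide in time $C_0^{\ell}\,k^{3q/4+\varepsilon\ell}(n+k)^{O(1)}$ whether a plan with $q$ open stays has a realization.
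\end{lemma}
\begin{proof}
Let $L=\lceil5/\varepsilon\rceil$ and $T=50L^3$. If $\ell<T$, exhaustive search takes polynomial time, so assume that $\ell\geq T$.

\smallskip\noindent\emph{Guesses.}
In a realization, the order of the moves can be cut into $T$ consecutive \emph{blocks}, each of at most $\lceil\ell/T\rceil\leq2\ell/T$ moves. Also, sort the open stays by colour, and \emph{mark} the colour of every $\lceil\ell/T\rceil$th one. At most $T$ colours are marked. The unmarked colours form at most $T+1$ ranges of consecutive colours, which we call \emph{gaps}, and at most $2\ell/T$ open stays have their colour in any one gap.

We try all choices of a block for each move, of the marked colours, and of a marked colour or a gap for each open stay. We keep the choices that obey these size bounds and in which the blocks respect the order of the moves of each vertex. There are at most $T^{\ell}(k+1)^T(2T+1)^{\ell}$ choices. Fix one. The stays assigned to a gap are the \emph{variables}; all other stays now have colours. The domain of a variable consists of the colours in its gap that satisfy~(R1). For the other stays we check (R1) directly.

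\smallskip\noindent\emph{Constraints.}
Let $b(I)$ and $e(I)$ be the blocks in which a stay $I$ begins and ends, with $-\infty$ in block $0$ and $+\infty$ in block $T+1$. For two stays $I,J$ of adjacent vertices there are three cases.
\begin{enumerate}
\item If $e(I)<b(J)$ or $e(J)<b(I)$, then (R2) holds for this pair.
\item If $e(I)>b(J)$ and $e(J)>b(I)$, then (R2) says that $I$ and $J$ have different colours. If at most one of them is a variable, we check this directly or shrink a domain. If both are variables, the condition matters only when they lie in the same gap.
\item Otherwise, after possibly exchanging $I$ and $J$, we have $e(I)=b(J)=i$ for some $i\in[T]$. The pair violates (R2) exactly when the colours are equal and, at some moment, both stays have begun and neither has ended. Such a moment lies within block $i$. We \emph{attach} the pair to this block.
\end{enumerate}
For each gap we impose one constraint on its variables, namely all the conditions from Case~2 between them. For each block we impose one constraint on the variables that begin or end in it: the moves of the block can be ordered, respecting the order for each vertex, so that all attached pairs satisfy~(R2). Given the colours, this can be tested in time $2^{\ell}\ell^{O(1)}$ by dynamic programming over subsets of the block, because whether a moment is forbidden depends only on the set of moves already made.

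A realization consistent with our choice exists if and only if the direct checks succeed and the constraints can be satisfied simultaneously. There are at most $2T+1$ constraints. Each involves at most $4\ell/T$ variables, and each of the at most $q$ variables occurs in at most three constraints.

\smallskip\noindent\emph{Solving the constraints.}
Give the constraints independent, uniformly random \emph{ranks} from $[L]$. Let $X_j$ be the number of variables that occur both in a constraint of rank at most $j$ and in one of rank greater than $j$. Let $Y_j$ be the number of occurrences of variables in constraints of rank $j$. With $\theta=j/L$, a variable is counted by $X_j$ with probability at most $1-\theta^3-(1-\theta)^3\leq3/4$. So $\mathbb E X_j\leq3q/4$, and clearly $\mathbb E Y_j\leq3\ell/L$.

Changing one rank changes $X_j$ and $Y_j$ by at most $4\ell/T$, so each has variance at most $24\ell^2/T$. By Chebyshev's inequality, the probability that one of these $2L$ quantities exceeds its mean by $\ell/L$ or more is at most $48L^3/T<1$. Hence there are ranks such that
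\[
X_j\leq3q/4+\ell/L\qquad\mbox{and}\qquad Y_j\leq4\ell/L\qquad\mbox{for all }j\in[L].
\]
We find such ranks by trying the at most $L^{2T+1}$ possibilities.

For $j=0,\ldots,L$, compute the table of those assignments to the variables counted by $X_j$ that extend to satisfy all constraints of rank at most $j$. Table $0$ contains just the empty assignment. To obtain table $j$, extend each entry of table $j-1$ in all ways to the variables in constraints of rank $j$, test those constraints, and project. This examines at most $k^{X_{j-1}+Y_j}\leq k^{3q/4+\varepsilon\ell}$ assignments. The constraints are satisfiable if and only if table $L$ is non-empty.
\end{proof}

\noindent{\it Proof of Theorem~\ref{t-large}.}
Go through all codes with $p\leq s$. There are fewer than $3^{\ell+1}$ words, and each gives $k^p$ codes. Suppose that a code defines a plan. If $s\leq3q/4$, look for an \ab-recolouring of length at most $\ell$ by breadth-first search among the $k^s$ colourings that agree with $\alpha$ outside $S$. Otherwise apply Lemma~\ref{l-realize}. Either method succeeds if the plan has a realization, and neither succeeds on a no-instance. So the algorithm is correct by Lemma~\ref{l-code}.

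The time spent on one word is at most $C_0^{\ell}k^{p+\min\{s,3q/4\}+\varepsilon\ell}(n+k)^{O(1)}$. Since $p\leq s$,
\[
p+\min\{s,\tfrac34q\}\leq p+\tfrac15s+\tfrac45\cdot\tfrac34q\leq\tfrac35(p+s+q)\leq\tfrac35\ell,
\]
and the theorem follows.\qed

\section{Lower Bounds for $k\geq4$}\label{s-lower}

All our lower bounds come from one reduction. It selects a vertex of a graph by descending a tree, and each level of the tree offers $k-2$ choices at a price of two moves. The following lemma lets us connect the leaves of these trees to the rest of the construction.

\begin{lemma}\label{l-sequence}
Let $(a,b)$ and $(a',b')$ be ordered pairs of distinct colours. There is a sequence $a_0,\ldots,a_{\lambda+1}$ of colours, with $\lambda\in\{3,5\}$, that starts with $a,b$, ends with $a',b'$, and has any three consecutive terms distinct.
\end{lemma}
\begin{proof}
If the pairs are equal, use $a,b,x,a,b$ for a third colour $x$. Otherwise we use $a,b,x,y,z,a',b'$. We need $x\notin\{a,b\}$, $z\notin\{a',b'\}$, $x\neq z$ and $y\notin\{b,x,z,a'\}$. As $k\geq4$, a suitable $y$ exists whenever two of $b,x,z,a'$ coincide. If $a'=b$, take any $x\notin\{a,b\}$ and any $z\notin\{a',b',x\}$. If $a'\notin\{a,b\}$, take $x=a'$ and any $z\notin\{a',b'\}$. If $a'=a$, then $b\neq b'$, and we take $z=b$ and any $x\notin\{a,b\}$.
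\end{proof}

\begin{lemma}\label{l-reduction}
Let $H$ be a graph on $N\geq2$ vertices, and let $t\geq2$, $k\geq4$ and $h\geq1$ be integers with $(k-2)^h\geq N$. We can construct, in time polynomial in its size, an instance of \CR\ with
\[
\ell=2th+10t^2\qquad\mbox{and}\qquad n\leq k+3+5t^2(k-2)^h
\]
that is a yes-instance if and only if $H$ has a clique of size $t$.
\end{lemma}
\begin{proof}
\emph{Construction.} The graph $G$ contains a clique on $k$ vertices, coloured $1,\ldots,k$ by both $\alpha$ and $\beta$. None of these vertices can ever move. Every other vertex has a \emph{list} of permitted colours, which we enforce by joining it to the clique vertices of all other colours. The other vertices are as follows.
\begin{enumerate}
\item A path $u,u',r$ with lists $\{2,3\}$, $\{2,3,4\}$ and $\{1,4\}$. We set $\alpha(u)=\beta(u')=2$, $\alpha(u')=\beta(u)=3$ and $\alpha(r)=4$. On all vertices except $u$ and $u'$, the colouring $\beta$ equals $\alpha$.
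\item Rooted trees $T_1,\ldots,T_t$ of depth $h$. Each root has initial colour $1$ and is joined to $r$, which we regard as its parent. Let $v$ be a tree vertex with parent $v^-$. If $v$ has depth less than $h$, its list is $[k]\setminus\{\alpha(v^-)\}$, and it has $k-2$ children whose initial colours are the members of $[k]\setminus\{\alpha(v),\alpha(v^-)\}$. If $v$ has depth $h$, it is a leaf with list $\{\alpha(v),b_v\}$, for some $b_v\notin\{\alpha(v),\alpha(v^-)\}$. The $(k-2)^h$ leaves of each tree are labelled by vertices of $H$, with every vertex used at least once.
\item For each leaf $v$ of $T_i$ and each $j\in[t]\setminus\{i\}$, a path $v=w_0,w_1,\ldots,w_\lambda$. Apply Lemma~\ref{l-sequence} to $(\alpha(v),b_v)$ and to the pair $(1,3)$ if $i<j$, or $(2,3)$ if $i>j$. The vertex $w_\nu$ has initial colour $a_\nu$ and list $\{a_\nu,a_{\nu+1}\}$. We call $w_\lambda$ the \emph{port} $P(v,j)$.
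\end{enumerate}
Finally, for leaves $v$ of $T_i$ and $v'$ of $T_j$ with $i\neq j$, join $P(v,j)$ to $P(v',i)$ unless the labels of $v$ and $v'$ are distinct and adjacent in $H$. Such an edge joins initial colours $1$ and $2$, so $\alpha$ and $\beta$ are proper. Each tree, with its paths, has at most $(2+5(t-1))(k-2)^h$ vertices, which gives the bound on $n$.

\smallskip\noindent\emph{Completeness.} Let $v_1,\ldots,v_t$ be leaves of $T_1,\ldots,T_t$ whose labels form a clique. For each $i$ in turn, make the following moves.
\begin{enumerate}
\item On each of the $t-1$ paths at $v_i$, move $w_\nu$ to $a_{\nu+1}$ for $\nu=\lambda,\ldots,1$. Its neighbours on the path have colours $a_{\nu-1}$ and, if $\nu<\lambda$, $a_{\nu+2}$, so there is no conflict with them. The ports that receive colour $3$ are pairwise non-adjacent.
\item Move $v_i$ to $b_{v_i}$. Its parent has not moved, and its neighbour on each path has the colour $a_2$ of that path, so there is no conflict.
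\item Going up $T_i$, move each ancestor of $v_i$ to the initial colour of its child that has just moved. Its parent and its other children do not have this colour.
\end{enumerate}
No root now has colour $1$, so we can move $r$ to $1$. Next move $u'$ to $4$, $u$ to $3$ and $u'$ to $2$. Then undo all the earlier moves in reverse order. This is possible because $u'$ has colour $2$, which is not in the list of $r$. We reach $\beta$ after at most $2\bigl(t(5(t-1)+h+1)+1\bigr)+3\leq\ell$ moves.

\smallskip\noindent\emph{Soundness.} Consider any \ab-recolouring. When $u$ first moves, $u'$ must have colour $4$, and so $r$ has colour $1$. Fix this moment, and call a vertex \emph{displaced} if it does not have its initial colour. Every root is displaced. A displaced tree vertex that is not a leaf has the initial colour of one of its children, and this child is displaced too. So each $T_i$ has a displaced leaf $v_i$.

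On each path at $v_i$, if $w_\nu$ is displaced and $\nu<\lambda$, then $w_\nu$ has colour $a_{\nu+1}$, and so $w_{\nu+1}$ is displaced. Hence all the ports $P(v_i,j)$ have colour $3$. In particular $P(v_i,j)$ and $P(v_j,i)$ are non-adjacent for all $i\neq j$, so the labels of $v_1,\ldots,v_t$ form a clique of size $t$.
\end{proof}

\noindent{\it Proof of Theorem~\ref{t-lower}.}
Given an instance $(H,t)$ of \textsc{Clique}, apply Lemma~\ref{l-reduction} with $h=\lceil\log_{k-2}N\rceil$. Then $n=O(kt^2N)$.

(i) We have $\ell\leq12t^2h\leq24t^2\log_2N$. If $g(\ell)\geq t^2$, then $2^{\ell/g(\ell)}\leq N^{24}$. Otherwise $\ell$ is bounded by a computable function of $t$. In both cases the assumed algorithm solves \textsc{Clique} in time $f(t)N^{O(1)}$, so $\FPT=\W[1]$.

(ii) Choose the least $k\geq4$ with $g(k)\geq t$; this is a computable function of $t$. As $k\leq(k-2)^2$, we have $k^h\leq kN^2$. Therefore $k^{\ell/g(k)}\leq k^{2h+10t}\leq k^{10t+2}N^4$, and again $\FPT=\W[1]$.

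(iii) We have $b^{\ell}\leq b^{2t+10t^2}N^{2t\log b/\log(k-2)}$. Thus $\gamma\leq2\log b/\log(k-2)$, which is the stated inequality.\qed

\section{The Exponent of $k$ for the Parameter $\ell$}\label{s-exact}

In this section we prove Theorem~\ref{t-exact}. For the upper bound we reduce to \textsc{Clique}. The main step is to show that the usefulness of a set $S$ depends only on information about pairs of its vertices.

Call a colour $a$ \emph{free} at $v$ if $N_a(v)=\emptyset$. The \emph{palette} of $v$ is the sequence $\varphi_1(v),\ldots,\varphi_{\ell+2}(v)$ that consists of $\alpha(v)$, $\beta(v)$ and the $\ell$ smallest colours free at $v$. If fewer than $\ell$ colours are free, we take them all and pad with $\alpha(v)$.

\begin{lemma}\label{l-palette}
Every yes-instance has a shortest \ab-recolouring in which each colour taken by a vertex of $S$ lies in the palette of some vertex of $S$.
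\end{lemma}
\begin{proof}
Take a shortest \ab-recolouring, and suppose that a stay of $v\in S$ has a colour $a$ that lies in none of these palettes. This stay is inner. As $N_a(v)\subseteq S$ and $a$ is not the initial colour of any vertex of $S$, the colour $a$ is free at $v$. So the palette of $v$ contains $\ell$ distinct free colours.

Apart from the move that begins this stay, there are at most $\ell-1$ moves. So one of these $\ell$ colours, say $a'$, is introduced by none of them. No neighbour of $v$ ever has colour $a'$, and we can replace $a$ by $a'$ during the stay. No move becomes void, since the recolouring was shortest, so $S$ is unchanged. Repeating this step proves the lemma.
\end{proof}

The \emph{type} of an ordered pair $(u,v)$ of vertices records
\begin{itemize}
\item whether $u=v$, and whether $uv\in E$;
\item for all $i$ and $j$, whether $\varphi_i(u)=\varphi_j(v)$;
\item for all $j$, the number $\min\{\ell+1,|N_{\varphi_j(v)}(u)|\}$.
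\end{itemize}
The type of a tuple $(x_1,\ldots,x_r)$ is the $r\times r$ array of the types of the pairs $(x_i,x_j)$. We consider only tuples of $r\leq\ell$ distinct vertices that start with a fixed enumeration of $A$. The number of possible types is bounded by a computable function of $\ell$. A tuple is \emph{good} if some \ab-recolouring of length at most $\ell$ moves only its entries, and gives them only colours from the union of their palettes.

\begin{lemma}\label{l-type}
Whether a tuple is good can be decided from its type alone, in time bounded by a computable function of $\ell$.
\end{lemma}
\begin{proof}
Let $X$ be the set of entries, and describe the colour $\varphi_j(x_i)$ by the pair $(i,j)$. The type shows which descriptions denote the same colour. Consider a colouring that agrees with $\alpha$ outside $X$ and gives each $x_i$ a described colour $a_i$. It is proper if and only if adjacent entries have different colours and $N_{a_i}(x_i)\subseteq X$ for every $i$. As $r\leq\ell$, this inclusion holds if and only if the number of entries that are adjacent to $x_i$ and have initial colour $a_i$ equals $\min\{\ell+1,|N_{a_i}(x_i)|\}$. All of this can be read from the type. Both $\alpha$ and $\beta$ are colourings of this form, so a breadth-first search through the descriptions decides whether the tuple is good.
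\end{proof}

\noindent{\it Proof of Theorem~\ref{t-exact}.}
\emph{Upper bound.} Let $c>\gamma$. There is a constant $e\geq2$ such that, for each fixed $t$, \textsc{Clique} can be solved in time $O(N^{ct+e})$. Fix a large integer $t$.

Let $\Gamma(v)$ be the union of those sets $N_a(v)$ that have at most $\ell$ elements, so that $|\Gamma(v)|\leq k\ell$. In a yes-instance, take the recolouring given by Lemma~\ref{l-palette}. By Lemma~\ref{l-closed}, we can enumerate $S$ as a tuple $(x_1,\ldots,x_r)$ in which each $i>|A|$ has a \emph{parent} $\pi(i)<i$ with $x_i\in N_a(x_{\pi(i)})\subseteq S$ for some colour $a$. In particular $x_i\in\Gamma(x_{\pi(i)})$. This tuple is good, and $p=r-|A|$ is at most $\ell/2$ by~(\ref{e-moves}). Conversely, any good tuple shows that we have a yes-instance.

We try every $r\leq\ell$ with $0\leq p\leq\ell/2$, every parent function $\pi$, and every type accepted by the test of Lemma~\ref{l-type}. For each choice we search for a tuple of that type as follows.

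The function $\pi$ defines a rooted forest on the $p$ indices greater than $|A|$. Repeatedly take a deepest index with more than $p/t^2$ remaining descendants, counting itself, put it in a set $Z$, and set these descendants aside. Then $|Z|\leq t^2$, and deleting $Z$ from the forest leaves components of size at most $p/t^2$. Distribute the components among $t$ groups, always adding to a smallest group. Each group receives at most $p/t+p/t^2$ indices.

Try all of the at most $n^{t^2}$ assignments of vertices to $Z$. Call the indices in $Z\cup\{1,\ldots,|A|\}$ \emph{fixed}, and discard the assignment if two of them, possibly equal, form a pair of the wrong type. The parent of an index in a group is either fixed or in the same group. So each group has at most
\[
M=(k\ell)^{\ell(t+1)/(2t^2)}
\]
assignments that satisfy $x_i\in\Gamma(x_{\pi(i)})$ for all its indices $i$. List them, and keep those in which all pairs from the group and the fixed indices have the prescribed types. Form a graph on the kept assignments, joining two from different groups when all pairs between them have the prescribed types. A clique of size $t$ in this graph gives a tuple of the chosen type, which is good. In a yes-instance, the tuple found above gives such a clique for some choice.

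Each graph has at most $tM$ vertices. The total time is therefore at most $M^{ct+e}(n+k)^{O(t^2)}$ times a computable function of $\ell$. The exponent of $k$ in $M^{ct+e}$ is $\ell\,(t+1)(ct+e)/(2t^2)$, and the coefficient of $\ell$ tends to $c/2$ as $t$ grows. Hence the infimum is at most $\gamma/2$.

\smallskip\noindent\emph{Lower bound.} Suppose that some algorithm takes time $f(\ell)k^{c\ell}(n+k)^{O(1)}$. Given an instance $(H,t)$ of \textsc{Clique}, apply Lemma~\ref{l-reduction} with $h=t^2$ and $k=\lceil N^{1/h}\rceil+2$. Then $4\leq k\leq4N^{1/h}$ and $N\leq(k-2)^h\leq2^hN$. So $n+k=O(t^22^{t^2}N)$, and $\ell=2t^3+10t^2$ depends only on $t$. Moreover
\[
k^{c\ell}\leq4^{c\ell}N^{c\ell/h}=4^{c\ell}N^{2ct+10c}.
\]
Thus $\gamma\leq2c$, as required.\qed

\section{Conclusions}\label{s-concl}

For every fixed $k\geq4$, \CR\ has a single-exponential algorithm, which answers the question of Johnson et al.~\cite{JKKPP}, and it has no subexponential one unless $\FPT=\W[1]$. We have not determined the best base. As a function of $k$ it lies between $(k-2)^{\gamma/2}$ and $O(k^{3/5+\varepsilon})$. By Theorem~\ref{t-exact}, the smaller exponent is the right one if an arbitrary factor $f(\ell)$ is allowed. It remains open whether this exponent can be approached with $f(\ell)=2^{O(\ell)}$; a base of $O(k^{1/2})$ would be a natural next step.

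\end{document}
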